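# The arcs along which an incompressible surface fails to extend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an incompressible surface on the boundary of a compact orientable irreducible 3-manifold $M$, and let $X$ be a complementary component. Freedman, Howards and Wu proved that, apart from obvious obstructions, $F$ stays incompressible after adding a band along *some* arc of $X$. We classify the arcs for which this fails. Apart from arcs homotopic into $F$, they form at most $3|\chi(X)|$ homotopy classes in $(M,F)$, and these classes have pairwise disjoint representatives. If there is no product disk, the same holds for isotopy classes of essential arcs in $X$, and we determine exactly which arc systems occur. The bound is sharp for every $X$.

## 1. Introduction

A *triple* $(M,F,X)$ consists of:

- a compact, connected, orientable, irreducible 3-manifold $M$;
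- a compact incompressible surface $F\subset\partial M$, possibly disconnected;
- a component $X$ of $\partial M-\operatorname{int}F$ with $\partial X\ne\emptyset$ and $\chi(X)<0$.

Here incompressible means that every component is $\pi_1$-injective. If $F$ has no disk components, the condition $\chi(X)<0$ just says that $X$ is not an annulus.

Arcs in $X$ are properly embedded, and isotopies may move their ends in $\partial X$. An arc is *essential* if it does not cut off a disk. An arc $\gamma$ is an *extension arc* if $F\cup N(\gamma)$ is incompressible, and is *exceptional* otherwise.

### Previous results

Freedman, Howards and Wu [FHW, Theorem 1] proved that if $F$ has no disk components and $M$ is not a product $F\times I$, then $X$ contains an extension arc. They also showed that certain families of arcs, obtained by Dehn twisting along one curve, contain at most three exceptional arcs [FHW, Theorem 9]. Their proof uses handle addition and the Dehn surgery theorems of [CGLS] and [W].

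Two later results restrict the whole set of exceptional arcs in special cases.

- Li [L] and Masur–Schleimer [MS, §12] bounded the diameter of the projection of the disk set to a suitable incompressible subsurface, with $I$-bundle exceptions. Li's bound is 12 in the curve complex, when every component of $\partial X$ is disk-busting. Where they apply, these theorems confine the essential exceptional arcs to a bounded subset of the arc complex. Such a subset can be infinite.
- Rosenmann and Ventura [RV] proved that the elements of a free group satisfying a nontrivial equation over a finitely generated subgroup $H$ form finitely many double cosets of $H$. When $M$ is a handlebody and $F$ is connected, this gives finitely many exceptional arcs up to homotopy in $(M,F)$. In their setting there is no bound in terms of ranks: $H=\langle a^n\rangle$ has $n$ such double cosets.

### New results

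An arc is *$F$-trivial* if it is homotopic in $M$, rel endpoints, into $F$. Such arcs are always exceptional. Two unoriented arcs are *$F$-homotopic* if they are homotopic as maps $(I,\partial I)\to(M,F)$.

A *product disk* is a properly embedded disk whose boundary consists of one essential arc of $X$ and one arc of $F$. A triple is *reduced* if it has no product disk. Equivalently, no essential arc is $F$-trivial (see §2).

**Theorem A.** *Let $(M,F,X)$ be a triple.*

1. *There are pairwise disjoint arcs $\gamma_1,\dots,\gamma_r$ in $X$, with $0\le r\le 3|\chi(X)|$, such that an arc of $X$ is exceptional if and only if it is $F$-trivial or $F$-homotopic to some $\gamma_i$.*
2. *If the triple is reduced, any two essential exceptional arcs can be isotoped to be disjoint. Hence all but at most $3|\chi(X)|$ isotopy classes of essential arcs are extension arcs.*

Thus in a reduced triple, of any two arcs that cross essentially, at least one is an extension arc. This is an analogue for arcs of Wu's distance-one theorem for Dehn fillings [W].

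Theorem A allows $X$ to be compressible. When $X$ is incompressible, we get a classification up to isotopy even if there are product disks.

**Theorem B.** *Suppose $X$ is incompressible. There are disjoint essential $F$-trivial arcs $p_1,\dots,p_s$, and a system $\mathcal E$ of disjoint essential arcs in the surface $X'$ obtained by cutting $X$ along them, with the following property. An arc $\delta$ meeting $\bigcup p_j$ minimally is exceptional if and only if at most one of its pieces is essential in $X'$, and that piece, if it exists, is isotopic in $X'$ to a member of $\mathcal E$.*

The main theorem of [FHW] is recovered as Corollary 6, without Dehn surgery or handle addition.

Call a set $\mathcal A$ of isotopy classes of essential arcs *closed* if, whenever a member cuts off an annulus from $X$, the set also contains the arc of $X$ that lies in this annulus and joins its two boundary circles.

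**Theorem C.** *Let $X$ be a compact connected orientable surface with $\partial X\neq\emptyset$ and $\chi(X)<0$. A set $\mathcal A$ of isotopy classes of essential arcs is the set of all essential exceptional arcs of some reduced triple $(M,F,X)$ if and only if it is closed and its members are pairwise disjoint. In that case one can take $M$ to be a handlebody and $F$ to have no disk components, with no two members of $\mathcal A$ being $F$-homotopic.*

A maximal system of disjoint, non-isotopic essential arcs is closed and has $3|\chi(X)|$ members. So both bounds in Theorem A are attained for every $X$.

Lemma 2 below is a tree version of the Stallings folding idea used in [RV]. We combine it with surgery along waves, and with decomposition along product disks as in Gabai [G].

## 2. Preliminaries

We use three standard facts.

**Fact 1 (loop theorem, cut-and-paste form; [S], [H, Chapter 4]).** *Let $c$ be a closed curve with only transverse double points in the interior of a surface $\Sigma\subset\partial M$. Suppose $c$ is null-homotopic in $M$ but not in $\Sigma$. Then there is a properly embedded disk whose boundary is not null-homotopic in $\Sigma$ and, outside arbitrarily small neighborhoods of the double points, is contained in $c$.*

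The last clause comes from the tower proof. At the top of the tower one takes the boundary of a face of a closed curve in a sphere, which uses each edge at most once. Descending the tower changes the boundary curve only at double points.

**Fact 2.** *Suppose disjoint circles divide a compact orientable surface $\Sigma$ into subsurfaces $S$ and $Z$, neither having a disk component. Then $S$ and $Z$ are $\pi_1$-injective in $\Sigma$. An arc of $Z$ with ends on $S$ that is homotopic in $\Sigma$, rel endpoints, into $S$ is inessential in $Z$.*

**Fact 3.** *Two transverse closed curves on the boundary of a 3-manifold, both null-homotopic in the manifold, cross an even number of times.*

If $\gamma$ is essential and $F$-trivial, apply Fact 1 in $F\cup N(\gamma)$ to a null-homotopic loop formed by $\gamma$ and a path in $F$. Since $F$ is incompressible, the resulting disk meets $X$ exactly in $\gamma$. So the two definitions of "reduced" agree.

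Let $\widetilde M$ be the universal cover of $M$, with deck group $G$. The manifold $M$ is aspherical, so $G$ is torsion-free. Every lift of a properly embedded disk separates $\widetilde M$ and has trivial stabilizer.

Call the components of the preimage of $F$ *plates*. They are simply connected. For an arc $\gamma$, let $\Gamma(\gamma)$ be the graph whose vertices are the plates and whose edges are the lifts of $\gamma$. Loops and multiple edges count as cycles.

**Lemma 1.** *An arc $\gamma$ is exceptional if and only if $\Gamma(\gamma)$ contains a cycle. In particular, $F$-trivial arcs are exceptional, and being exceptional depends only on the $F$-homotopy class.*

*Proof.* The surface $F\cup N(\gamma)$ is incompressible exactly when all components of its preimage are simply connected, that is, when $\Gamma(\gamma)$ is a forest.

If one lift of $\gamma$ joins the plates $u$ and $v$, then $\Gamma(\gamma)$ has one edge from $gu$ to $gv$ for each $g\in G$. The arc is $F$-trivial exactly when $u=v$. Two arcs are $F$-homotopic exactly when they have lifts joining the same pair of plates. ∎

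Nothing in this section uses $\chi(X)<0$.

## 3. A separation lemma

**Lemma 2.** *Let a lift of an arc $\delta$ join the plates $u$ and $v$. Let $D$ be a properly embedded disk in $M$, with $\partial D$ transverse to $\partial F$. If some lift of $D$ is disjoint from $u\cup v$ and separates $u$ from $v$, then $\delta$ is an extension arc.*

*Proof.* Let $T$ be the tree dual to the lifts of $D$. The group $G$ acts freely on its unoriented edges. We first note the following.

> (∗) Let $x$ be a vertex with $gx\ne x$, and suppose the path $[x,gx][gx,g^2x]$ backtracks at $gx$. Then for every $s\geq1$ the geodesic $[x,g^sx]$ is nontrivial, has the same first edge as $[x,gx]$, and has the same last edge as $[g^{s-1}x,g^sx]$.

Indeed, $G$ is torsion-free and edge stabilizers are trivial. So all nonzero powers of $g$ have the same axis, or the same unique fixed vertex. Call this set $C$. Backtracking implies $x\notin C$. Hence $[x,g^sx]$ begins with the geodesic from $x$ to $C$ and ends with the geodesic from $C$ to $g^sx$. This proves (∗).

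For a plate $z$, let $T_z$ be the subtree formed by the disks and complementary regions that $z$ meets. By hypothesis $T_u\cap T_v=\emptyset$. So each lift of $\delta$ determines a *bridge*, the shortest path in $T$ between the subtrees of its two end plates. A bridge has positive length and meets each of these subtrees only in an endpoint. The construction is $G$-equivariant.

Suppose $\Gamma(\delta)$ contains an embedded cycle
$$u_0,\ \varepsilon_1,\ u_1,\ \dots,\ \varepsilon_n,\ u_n=u_0 .$$
Let $\beta_i$ be the bridge of $\varepsilon_i$, directed from $T_{u_{i-1}}$ to $T_{u_i}$. Join $\beta_i$ to $\beta_{i+1}$ by a geodesic in $T_{u_i}$, for $1\le i<n$. The resulting path $\omega$ begins and ends in $T_{u_0}$.

The path $\omega$ can backtrack only where a connecting geodesic is a point and the last edge of $\beta_i$ is the first edge of $\beta_{i+1}$. Call such an index $i$ a *fold*. At a fold, let $g\ne1$ carry $\varepsilon_i$ to $\varepsilon_{i+1}$. If $g$ carried $\beta_i$ to the reverse of $\beta_{i+1}$, it would fix their shared edge, which is impossible. So $g\beta_i=\beta_{i+1}$ as directed paths. Therefore $g$ is the unique element carrying the first edge of $\beta_i$ to its last edge, as unoriented edges.

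The same $g$ also carries the first edge of $g\beta_i$ to its last edge. Hence consecutive folds have the same element $g$. A maximal run of consecutive folds thus corresponds to a subpath
$$[x,gx][gx,g^2x]\cdots[g^{s-1}x,g^sx].$$
Replace each such subpath by $[x,g^sx]$. By (∗), its first and last edges are unchanged. We obtain a path without backtracking that leaves the subtree $T_{u_0}$ along its first edge and later returns to it. This is impossible in a tree. Lemma 1 finishes the proof. ∎

## 4. Reduced triples

**Lemma 3.** *If a reduced triple has an essential exceptional arc $\gamma$, then $X$ is incompressible. In particular, no component of $F$ meeting $X$ is a disk.*

*Proof.* Suppose $z$ is the boundary of a compressing disk for $X$. Banding $z$ to any component of $\partial X$ gives an $F$-trivial arc. This arc is essential unless $z$ is parallel to that component. So $z$ is parallel to every component of $\partial X$.

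As $X$ is not an annulus, $\partial X$ is connected. It is null-homotopic in $M$, so it bounds a disk component of $F$. The component of $F\cup N(\gamma)$ containing $\gamma$ is then an annulus. Its compressibility makes $\gamma$ $F$-trivial, a contradiction. ∎

### Proof of Theorem A(2)

Suppose $\gamma$ and $\delta$ are essential exceptional arcs that cannot be made disjoint. Give $X$ a hyperbolic metric with geodesic boundary, and take both arcs to be geodesics orthogonal to $\partial X$. They form no bigon, and no triangle with an arc of $\partial X$.

Choose a thin band $N(\gamma)=\gamma\times[0,1]$ that meets $\delta$ in $k\ge1$ fibers $\{*\}\times[0,1]$. Its *sides* are $\gamma\times\{0\}$ and $\gamma\times\{1\}$. Its *strands* are the arcs $\gamma\times\{t\}$ with $0<t<1$.

Let $F_X$ be the union of the components of $F$ that meet $X$, and put
$$\Sigma=F_X\cup X,\qquad S=F_X\cup N(\gamma),\qquad Z=\overline{X-N(\gamma)} .$$
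By Lemma 3, $S$ has no disk component. Neither does $Z$, since $\gamma$ is essential and $X$ is not an annulus. So Fact 2 applies to $\Sigma=S\cup Z$.

**Step 1. A component of $\delta\cap Z$ that is inessential in $Z$ has both ends on the same side of $N(\gamma)$.**

Such a component cuts off a disk meeting $\partial Z$ in an arc $b$. Since $k\geq 1$, at least one end of $b$ lies on a side. Since there are no bigons or triangles, $b$ contains at least two corners of $N(\gamma)$.

Suppose both ends of $\gamma$ lie on one component of $\partial X$. By orientability, the two sides lie on different circles of $\partial Z$, each with exactly two corners. So $b$ begins and ends on the same side.

Suppose instead that $\gamma$ joins different components of $\partial X$. We show that there are no inessential components. Otherwise choose an outermost one, so that $\operatorname{int}b$ misses $\delta$. Both sides meet $\delta$, so $b$ contains neither side entirely. It therefore runs from one side, around a component of $\partial X$, to the other side. Both its ends lie on the fiber of $\delta\cap N(\gamma)$ nearest that component. Then $\delta$ contains a circle, which is absurd.

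**Step 2. A minimal curve.**

Consider closed curves $c$ in $\operatorname{int}\Sigma$, in general position with respect to themselves, $\partial X$ and $\delta$. Say that $c$ is *in standard form* if $c\cap X$ consists of disjoint embedded arcs, each traversed once, and all but at most one of them are strands. Say that $c$ is *admissible* if it is in standard form and is null-homotopic in $M$ but not in $\Sigma$.

Admissible curves exist, because $S$ is compressible in $M$ and $\pi_1$-injective in $\Sigma$. Choose an admissible $c$ minimizing $|c\cap\delta|$.

All double points of $c$ lie in $\operatorname{int}F$. Fact 1 therefore gives an admissible simple curve whose arcs in $X$ are among those of $c$. So we may assume that $c=\partial D$ for a properly embedded disk $D$. Denote the non-strand arc of $c\cap X$, if there is one, by $\eta$.

The curve $c$ contains a strand. Otherwise $c\cap X$ is empty or equal to $\eta$. In the latter case $\eta$ is $F$-trivial, hence inessential. In both cases $c$ is homotopic in $\Sigma$ into $F$. Since $F$ is incompressible, $c$ is then null-homotopic in $\Sigma$, a contradiction.

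In particular, $c\cap\delta\neq\emptyset$.

**Step 3. A wave.**

We claim there is a path $w$ in $\Sigma$ joining distinct points $x,y\in c$, which lifts to a path with both ends on one lift of $c$, and which has one of the following types.

- **Type I.** The path $w$ is a subarc of $\delta$ whose interior misses $c$.
- **Type II.** The path $w$ runs along $\delta$ from $x$ to an endpoint of $\delta$ without meeting $c$ again. It then follows a path in $\operatorname{int}F$ to $y\in c\cap\operatorname{int}F$. This last path may cross itself and $c$.

Let a lift $\tilde\delta$ run from the plate $u$ to the plate $v$, crossing lifts $D_1,\dots,D_n$ of $D$ in that order. Here $n\ge1$.

The lifts of $D$ are disjoint and separating. So if a lift occurs twice in this list, two consecutive terms agree. This gives a path of type I.

Otherwise each $D_i$ separates the endpoints of $\tilde\delta$. Since $\delta$ is exceptional, Lemma 2 shows that $D_1$ meets $u$ or $v$. If $D_1$ meets $v$, then so does $D_n$: for $n>1$, the disk $D_n$ separates $D_1$ from the terminal point of $\tilde\delta$, and $v$ is connected. Thus $D_1$ meets $u$ or $D_n$ meets $v$. Either possibility gives a path of type II.

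**Step 4. Surgery.**

The points $x,y$ divide $c$ into two arcs. Close them up with $w$ to obtain loops $c_1$ and $c_2$. Both are null-homotopic in $M$, by Step 3. If either is null-homotopic in $\Sigma$, then the other is homotopic to $c$ in $\Sigma$.

Perturb these loops into general position. Near $w\cap X$, each can be made to meet $\delta$ at most once in type I, where $c$ met it twice. In type II each can be made to miss $\delta$ there, where $c$ met it once. Hence
$$|c_i\cap\delta|<|c\cap\delta|\qquad(i=1,2).$$
So neither $c_i$ is admissible. We reach a contradiction in each of three cases.

*Case (a): $x$ and $y$ lie on the same arc of $c\cap X$.* One loop, say $c_1$, is a simple closed curve in $X$. By Lemma 3 it bounds a disk in $X$. The arc containing $x$ and $y$ is not a strand, as there are no bigons. So it is $\eta$. Then $c_2$ is in standard form and homotopic to $c$, hence admissible.

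In the remaining cases, each $c_i\cap X$ consists of some unchanged arcs of $c\cap X$ and one *new arc*, which runs along $w\cap X$. The new arc is embedded and disjoint from the others, because the interior of $w\cap X$ misses $c$.

*Case (b): not case (a), and $\eta$ is absent or contains $x$ or $y$.* All unchanged arcs are strands. So both $c_i$ are in standard form, and at least one is admissible.

*Case (c): not case (a), and $\eta$ is present and contains neither $x$ nor $y$.* Label the loops so that $\eta\subset c_2$. Then $c_1$ is in standard form, so it must be null-homotopic in $\Sigma$. Hence $c_2$ is homotopic to $c$.

First suppose $w\subset N(\gamma)$. Then the new arc of $c_2$ lies in $N(\gamma)$. If its endpoints lie on the same end of the band, homotope it into $F$. Otherwise homotope it onto the strand through $x$, adjusting the adjacent paths in $F$. Two strands of $c$ have now been replaced by at most one, and no other arc in $X$ has been added. The result is an admissible curve with fewer intersections with $\delta$, a contradiction.

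Now suppose $w\not\subset N(\gamma)$. The arc $w\cap X$ starts on a strand and ends on a strand or on $\partial X$. It cannot cross the whole band, since $c$ contains a strand. So it contains exactly one component $w_0$ of $\delta\cap Z$. The unperturbed loop $c_1$ consists of $w_0$ and a path in $S$.

Since $c_1$ is null-homotopic in $\Sigma$, Fact 2 shows that $w_0$ is inessential in $Z$. By Step 1, both its ends lie on one side of $N(\gamma)$. Then $x$ and $y$ both lie on the strand of $c$ nearest that side. This is case (a), which was excluded.

So any two essential exceptional arcs can be made disjoint. Their geodesic representatives are then simultaneously disjoint. A system of disjoint, non-isotopic essential arcs has at most $3|\chi(X)|$ members. ∎

## 5. The general case

### Cutting along product disks

Let $P_1,\dots,P_s$ be disjoint product disks, and put $p_j=P_j\cap X$. Choose product neighborhoods $P_j\times[-1,1]$ compatible with $F$ and $X$. Put
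$$M'=M-\bigcup_j P_j\times(-1,1),\qquad \widehat F=F\cup\bigcup_jP_j\times[-1,1],$$
$$F'=\widehat F\cap M',\qquad X'=X\cap M'.$$
Call the disks $P_j\times\{\pm1\}\subset F'$ *scars*.

The set $\widehat F$ deformation retracts to $F$. The surface $F'$ deformation retracts to $F$ cut along arcs, so it is incompressible. The manifold $M'$ is irreducible, and $X'$ is a union of components of $\partial M'-\operatorname{int}F'$. We apply earlier results to $M'$ one component at a time.

**We choose the $P_j$ so that no essential arc of $X'$ is $F'$-trivial.** To do so, start with no disks. If there is such an arc, it lies on a product disk of $M'$. Each scar is a disk meeting $\partial F'$ in one arc, so this product disk can be isotoped off the scars. Its arc in $X'$ is essential in $X$, since a disk cut off in $X$ could contain no $p_j$. Add the disk to the family. The process stops, because each cut lowers $\sum(1-2\chi(Z))$, summed over the non-disk components $Z$ of $X'$.

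A *chamber* is a component $R$ of the preimage of $M'$ in $\widetilde M$. It is the universal cover of a component of $M'$. For a lifted scar $Q\subset\partial R$, let $B_Q$ be the closure of the side of $Q$ away from $R$. Then $B_Q$ is simply connected and $B_Q\cap R=Q$.

For a plate $u$, let $\hat u$ be the component of the preimage of $\widehat F$ containing it. Each lift of a scar, or of a $P_j$, meets exactly one plate. A path in $\hat u$ that leaves $R$ through $Q$ can return only through $Q$, and $Q\subset\hat u$. Therefore
$$\hat u\cap R\ \text{ is empty or is a single plate of }(M',F').\tag{1}$$

We regard arcs of $X'$ as arcs of $X$ by sliding their ends off the scars. Arcs isotopic in $X'$ are then $F$-homotopic.

**Lemma 4.** *An arc $\gamma$ of $X'$ is $F'$-trivial if and only if it is $F$-trivial. It is exceptional for $(M',F')$ if and only if it is exceptional for $(M,F)$.*

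*Proof.* The first statement follows from (1). Also by (1), the graph of $\gamma$ in a chamber is a subgraph of $\Gamma(\gamma)$. So a cycle in the former is a cycle in the latter.

Conversely, realize an embedded cycle of $\Gamma(\gamma)$ as a loop in the preimage of $\widehat F\cup\gamma$. Let $R$ be a chamber containing one of its edges $\varepsilon$. Replace each excursion into a $B_Q$ by a path in $Q$. This gives a closed edge path in the graph of $R$ that crosses $\varepsilon$ exactly once. So that graph contains a cycle. ∎

**Lemma 5.** *An exceptional arc $\delta$ of $X$ that is not $F$-trivial is $F$-homotopic to an embedded arc of $X'$.*

*Proof.* Arrange that $\delta$ meets each $p_j\times[-1,1]$ in interior fibers $\{*\}\times[-1,1]$. Let a lift $\tilde\delta$ join the plates $u\ne v$.

By Lemma 2, no lift of any $P_j$ misses $u\cup v$ and separates them. So the subtrees determined by $u$ and $v$, in the tree dual to all these lifts, intersect. Thus some chamber $R$ meets both $u$ and $v$. The arc $\tilde\delta$ also meets $R$. Otherwise it would lie in one $B_Q$, and both $u$ and $v$ would meet $Q$, forcing $u=v$.

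Let $H$ be the stabilizer of $R$, and let $\Lambda$ be the union of the disjoint arcs $h\tilde\delta$, for $h\in H$. Fix a lifted scar $Q\subset\partial R$, and let $\pi\subset\partial Q$ be the arc lying over $X$. The set $\Lambda\cap B_Q$ consists of finitely many arcs of two kinds:

- *excursions*, with both ends on $\pi$;
- *tails*, with one end on $\pi$ and the other on a plate.

The plate at the end of a tail is an $H$-translate of $u$ or $v$. It meets $R$, and so it meets $Q$.

Close each excursion by a chord of $Q$. Close each tail by continuing through its plate until it first reaches $Q$, at a point of $\partial Q-\pi$, and then adding a chord of $Q$. These are closed curves on $\partial B_Q$. A closed-up excursion meets each of the other curves only in $Q$. By Fact 3:

- the endpoints of two excursions do not interleave on $\pi$;
- no tail ends on $\pi$ between the endpoints of an excursion.

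Take a thin collar of $\pi$ in the part of $\partial R$ over $X'$, meeting $\Lambda$ in vertical segments. For each excursion, replace it and its two adjacent segments by a cap in the collar. By the two properties above, the caps can be chosen disjoint from each other and from the remaining segments. Delete the tails. Since $H$ acts freely on the lifted scars, we can do all this $H$-equivariantly.

The arc $\tilde\delta$ has become an embedded arc lying over $X'$, with ends on $\hat u$ and $\hat v$, and disjoint from its other $H$-translates. It projects to the required arc. ∎

### Proof of Theorem A(1)

Consider the essential arcs of $X'$ that are exceptional for $(M',F')$. In a component with negative Euler characteristic they are pairwise disjoint up to isotopy, by Theorem A(2). An annulus has one isotopy class of essential arcs, and a disk has none. So these arcs are represented by a finite system $\mathcal E$ of disjoint arcs.

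By Lemmas 1, 4 and 5, an arc of $X$ is exceptional exactly when it is $F$-trivial or $F$-homotopic to a member of $\mathcal E$.

Keep one member of $\mathcal E$ from each $F$-homotopy class represented. By Lemma 4 these arcs are not $F$-trivial, so they are essential in $X$. They are disjoint and pairwise non-isotopic in $X$. Hence there are at most $3|\chi(X)|$ of them. ∎

### Proof of Theorem B

Use the $p_j$ and $\mathcal E$ above. Since $X$ is incompressible, each component of its preimage is a universal cover of $X$. By minimal position, a lift $\tilde\delta$ therefore crosses *distinct* lifts $E_1,\dots,E_n$ of the product disks, in this order.

Let $u_0$ and $u_{n+1}$ be its end plates, and let $u_i$ be the plate meeting $E_i$ for $1\le i\le n$. Let $\delta_0,\dots,\delta_n$ be the successive pieces of $\delta$ in $X'$. By (1) and the choice of the $P_j$,
$$\delta_i\text{ is inessential in }X'\iff u_i=u_{i+1}.$$

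If no piece is essential, then $\delta$ is $F$-trivial. If exactly one piece is essential, then $\delta$ is $F$-homotopic to it. In that case Lemma 4 shows that $\delta$ is exceptional exactly when the piece is isotopic to a member of $\mathcal E$.

Finally, suppose $\delta_i$ and $\delta_j$ are essential, with $i<j$. If $u_0$ met $E_{i+1}$, it would meet all of $E_1,\dots,E_{i+1}$, giving $u_i=u_{i+1}$. If $u_{n+1}$ met $E_{i+1}$, it would meet all of $E_{i+1},\dots,E_n$, giving $u_j=u_{j+1}$. So $E_{i+1}$ misses both end plates and separates them. By Lemma 2, $\delta$ is an extension arc. ∎

### The theorem of Freedman, Howards and Wu

**Corollary 6 ([FHW, Theorem 1]).** *If $F$ has no disk components and $X$ contains no extension arc, then $M$ is a product $F\times I$.*

*Proof.* Suppose $X$ has a compressing disk $D$. Its lifts miss all plates. By Lemma 2, no arc crosses $\partial D$ exactly once. So $\partial D$ cuts off a subsurface of positive genus containing no component of $\partial X$. By Fact 3, this subsurface contains a simple closed curve that is not null-homotopic in $M$. Take an arc that enters the subsurface, goes around this curve and returns. Its lift crosses two distinct lifts of $D$, once each. By Lemma 2 it is an extension arc, a contradiction. So $X$ is incompressible.

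A component of $X'$ with negative Euler characteristic contains two essential arcs that cannot be made disjoint. One of them is not in $\mathcal E$ and is an extension arc by Lemma 4. So there is no such component.

Suppose $X'$ has an annulus component, with core $z$. By Theorem B, every exceptional arc can be isotoped to meet $z$ at most once. But $z$ is not null-homotopic in $X$ and $\chi(X)<0$, so some arc has geometric intersection number at least two with $z$. This is again a contradiction.

Thus $X'$ consists of disks. Since $F'$ is incompressible, the boundary of each such disk also bounds a disk component of $F'$. Every component of $M'$ meets $X'$ and is irreducible, so it is a ball bounded by two such disks. Hence $M'\cong X'\times I$, with $X'=X'\times\{0\}$ and with vertical scars. Regluing gives $M\cong X\times I$, with $X=X\times\{0\}$ and $F=\partial M-\operatorname{int}X$. So $M$ is a product $F\times I$. ∎

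## 6. Proof of Theorem C

### Necessity

Disjointness is Theorem A(2). Suppose an essential exceptional arc $\gamma$ cuts off an annulus with spanning arc $\delta$. Enlarge the annulus slightly to an annulus $A$ containing $N(\gamma)$. Then $F\cup A$ deformation retracts to $F\cup\delta$.

The surface $F\cup N(\gamma)$ is obtained from $F\cup A$ by deleting an open annulus. Its core is not null-homotopic in $M$, by Lemma 3. So $F\cup N(\gamma)$ is $\pi_1$-injective in $F\cup A$. Hence $F\cup A$ is compressible, and $\delta$ is exceptional. The set of essential exceptional arcs is therefore closed.

### The construction

Let $\mathcal A$ be closed and represented by disjoint, non-isotopic arcs $\gamma_1,\dots,\gamma_r$ in a copy $X_0$ of $X$. Put $B_i=N(\gamma_i)\times\{1\}\subset X_0\times I$.

Let $V_i$ be a solid torus with $\pi_1V_i=\langle x_i\rangle$. Divide $\partial V_i$ into two annuli $A_i$ and $A_i'$ whose cores represent $x_i^2$. Glue a band around a spanning arc of $A_i'$ to $B_i$, matching ends with ends. This gives a handlebody
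$$M=(X_0\times I)\cup V_1\cup\dots\cup V_r .$$
Put $F=(\partial X_0\times I)\cup A_1\cup\dots\cup A_r$. It has no disk components.

One component of $\partial M-\operatorname{int}F$ is obtained from $X_0\times\{1\}$ by replacing each band $B_i$ with the band $\overline{A_i'-B_i}$. Identify this component with $X$. The class of $\gamma_i$ is represented in it by a side of $B_i$.

Up to homotopy, $M$ is $X_0$ with a circle $x_i$ attached at the midpoint of each $\gamma_i$. Likewise $F$ is the graph
$$K=\partial X_0\cup\bigcup_i(\gamma_i\cup a_i),$$
where $a_i$ is a loop at that midpoint, representing the core of $A_i$.

Suppose a reduced path in $K$ enters $\gamma_i\cup a_i$ and then leaves it. Its image in $M$ picks up a factor $x_i^e$ at the midpoint. If it leaves by the end through which it entered, then $e$ is even and nonzero. If it leaves by the other end, then $e$ is odd. This is because spanning arcs of $A_i$ and $A_i'$ together form a curve meeting the core of $A_i$ once, and such a curve represents an odd power of $x_i$.

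Say that a path is *in normal form* if it is
$$y_0\,x_{i_1}^{e_1}\,y_1\cdots x_{i_n}^{e_n}\,y_n\qquad(n\ge1),$$
where the $y_j$ are paths in $X_0$, all $e_j\neq0$, and $y_j$ is a nontrivial loop in $\pi_1X_0$ whenever $i_j=i_{j+1}$. By the normal form theorem for free products, such a path is not homotopic rel endpoints into $X_0$. If all $e_j$ are odd, this remains true in the space $\overline M$ obtained by attaching 2-cells along all the $x_i^2$.

**(i) The surface $F$ is incompressible, and every essential arc $\delta\notin\mathcal A$ disjoint from the $\gamma_i$ is an extension arc.**

Let $L$ be $\partial X_0$ or $\partial X_0\cup\delta$, respectively. It is $\pi_1$-injective in $X_0$, by Fact 2.

No $\gamma_i$ is homotopic in $X_0$, rel endpoints, into $L$. For $L=\partial X_0$ this holds because $\gamma_i$ is essential. In the other case, by Fact 2, $\gamma_i$ would cut off a disk from $X_0$ cut along $\delta$. The boundary of this disk contains zero, one or two copies of $\delta$. Accordingly $\gamma_i$ is inessential, is parallel to $\delta$, or cuts off an annulus spanned by $\delta$. All three are excluded, the last because $\mathcal A$ is closed.

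Now take a reduced path in $K\cup L$ with ends on $\partial X_0$. Between two consecutive passages through the same $\gamma_i\cup a_i$, it follows either a nontrivial reduced loop in $L$, or a path in $L$ joining the two ends of $\gamma_i$. In both cases the corresponding loop $y_j$ is nontrivial. So the path either lies in $L$ or has image in normal form. Hence $K\cup L\to M$ is $\pi_1$-injective on each component, proving (i).

**(ii) The triple is reduced.**

Let $\eta$ be an $F$-trivial arc of $X$, with ends off the bands. In $\overline M$ the cores of the $A_i'$ are null-homotopic. So $\eta$ is homotopic there, rel endpoints, to the corresponding arc $\eta_0$ of $X_0$.

The loops $a_i$ are also null-homotopic in $\overline M$. Hence $\eta_0$ is homotopic in $\overline M$ to the image of a reduced path in $K$ using no $a_i$. If this path crossed some $\gamma_i$, its image would be in normal form with odd exponents, which is impossible. So it lies in $\partial X_0$. Retracting $\overline M$ onto $X_0$ shows that $\eta_0$ is inessential, and hence so is $\eta$.

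**(iii) The essential exceptional arcs are exactly the members of $\mathcal A$.**

Represent $\gamma_i$ by a side of $B_i$. The group $\pi_1(A_i\cup\gamma_i)$ is free of rank two, and the graph model shows that it injects into $\pi_1(F\cup\gamma_i)$. Its image in $\pi_1M$ is cyclic, since $A_i\cup\gamma_i\subset V_i$. So $\gamma_i$ is exceptional.

By (ii) and Theorem A(2), every essential exceptional arc can be made disjoint from all the $\gamma_i$. By (i), it belongs to $\mathcal A$.

**(iv) Distinct members of $\mathcal A$ are not $F$-homotopic.**

The lifts of the disks $B_l$ cut $\widetilde M$ into copies of $\widetilde X_0\times I$ and of the $\widetilde V_l$. By the normal form in (i), a plate meets each copy of $\widetilde X_0\times I$ in at most one component of $\partial\widetilde X_0\times I$.

Suppose $\gamma_i$ and $\gamma_j$ are $F$-homotopic, with $i\ne j$. Then two plates $u\neq v$ both meet some lift of $B_i$, and both meet some lift of $B_j$. They therefore meet every lifted disk between these two.

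Along this chain of disks there are consecutive lifts of $B_l$ and $B_{l'}$ with $l\ne l'$. These lie on a common copy of $\widetilde X_0\times I$. So lifts of $\gamma_l$ and $\gamma_{l'}$ join the same two boundary lines of $\widetilde X_0$, namely those belonging to $u$ and $v$. Then $\gamma_l$ and $\gamma_{l'}$ are isotopic, a contradiction. ∎
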